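\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\Glob}{\operatorname{Global}}
\newcommand{\Loc}{\operatorname{Local}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Critical sample size for the long run accuracy\\ of a particle filter in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many particles the bootstrap filter needs in order to be accurate
uniformly in time when the dimension is large. We consider $d$ independent copies of a
finite hidden Markov model with positive transition and observation
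probabilities, built on an alphabet of $\kappa$ letters, in the regime
\[
d\to+\infty,\qquad \frac{\ln N}{d}\to\alpha\in\,]0,+\infty[,
\]
where $N$ is the number of particles. In the limit of a reliable sensor, we find two
distinct critical values $\alpha_0<\alpha_\infty$. The first governs
accuracy over a bounded horizon. The second governs accuracy uniformly in time,
and it is the point where an explicit rate function $\psi$ crosses the level
$\ln\kappa$. Between them, the filter is accurate until time $e^{d\psi(\alpha)+o(d)}$ and
its marginals are wrong at all later times. One can have $\alpha_0$ arbitrarily
small while $e^{\alpha_\infty d}$ exceeds the number of states. Hence no analysis
over a bounded horizon can determine the sample size needed in the long run.
\end{abstract}

\section{Introduction}

In 1993, Gordon, Salmond and Smith \cite{GSS} proposed to approximate the
conditional law of a hidden Markov chain by a population of $N$ particles, which
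move like the chain and are resampled according to their likelihood. The
algorithm is meant to run on line, without ever being restarted. Del Moral and
Guionnet \cite{DG} justified this use: if the model is mixing, the error tends to
$0$ as $N\to\infty$, uniformly in time. Related stability results have since been obtained under weaker
hypotheses \cite{W,DMO,DGJ}. However, the constants in the mixing bounds grow
exponentially with the dimension $d$, already for $d$
independent copies of a fixed model \cite{RvH}. A basic problem is to
find the true exponential rate at which $N$ must grow for the filter to be
accurate at all times.

The known lower bounds come from the study of one step. Bengtsson, Bickel and Li
\cite{BBL} and Snyder and his collaborators \cite{SBBA,SBM} analyzed the collapse of the weights when
the previous filter is sampled exactly. Chatterjee and Diaconis \cite{CD} showed
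that a step of importance sampling requires a sample whose logarithm is the
relative entropy between the target and the proposal; see also \cite{APSS}. To
judge a filter which runs for a long time, one usually applies such a criterion
to the exact filter in its steady state, as in \cite{CM}. This presumes that a
stable filter with enough particles for the typical steps will recover from the
atypical ones. To our knowledge, it was not known whether the rate needed in the
long run can exceed the rate needed over every bounded horizon, and the former
had not been computed outside the cases which reduce to importance sampling.

We compute both rates for a family of product models, and they always differ.
Their ratio can be arbitrarily large. The reason is that the particle system has
two metastable phases, although the exact filter is stable. In the
\emph{locked} phase, it approximates the exact filter. In the \emph{neutral} phase,
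selection is entirely spent on improbable corrections which improve the current
likelihood, and the part of the state which matters for the future drifts as if
there were no data. A rare burst of the signal ends the locked phase after a time
of order $e^{d\psi(\alpha)}$. The neutral phase lasts until the population meets the
signal by chance, which takes a time of order $\kappa^d$. The long run behavior
depends on which of these times is larger.

The result also bears on the forgetting of the particle system. Karjalainen, Lee,
Singh and Vihola \cite{KLSV} proved that, for a fixed strongly mixing model, it
forgets its initial state in $O(\ln N)$ steps. In our models it needs a time
exponential in $d$, even when $N$ is large enough for accuracy at all times,
while the exact filter needs $O(\ln d)$ steps. Gerber \cite{Ge} showed that, for fixed $N$,
rare sampling accidents eventually produce large errors at some times. The failure found
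here is of another kind, since it occurs with high probability at every
late time.

On the technical side, we locate the threshold by comparing a persistence time
with a discovery time. This is the method of Cerf \cite{C} for the
error threshold of the Wright--Fisher model. In that work, the dynamics away from
the master sequence is exactly neutral. Here selection is always strong, and the main
step is to prove that it has almost no effect on the relevant variables. We do so by
bounding the number of particles whose likelihood is close to the best one. In
the locked phase we use the telescopic decomposition of the error from \cite{DG}.
That selection on some variables can hinder selection on others is known in
genetics as the Hill--Robertson effect \cite{HR}, and the poor behavior of particle
filters with very accurate sensors has been observed in robotics \cite{TFBD}.
Apart from standard binomial estimates, the proofs are self-contained.

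Sections~\ref{model} and~\ref{main} contain the model and the results.
Section~\ref{selection} analyzes one selection step. The two phases are studied in
Sections~\ref{locked} and~\ref{neutral}, and the theorems are proved in
Section~\ref{synthesis}.

\section{The model and its particle filter}\label{model}

Let $\cA$ be an alphabet with $\kappa\geq2$ letters. The Hamming distance between
two words $x,y\in\cA^d$ is denoted by $|x-y|$. For $0<r<1-1/\kappa$, let
\[
R_r(x,y)=(1-r)^{d-|x-y|}\Big(\frac{r}{\kappa-1}\Big)^{|x-y|}.
\]
This kernel changes each letter independently with probability $r$. A
product of two such kernels is again one: $R_rR_s=R_{r*s}$, with
$\max(r,s)\leq r*s\leq r+s$.

\medskip\textit{Signal and observations.}
We fix $q\in\,]0,1-1/\kappa[$, a word $w$, and a large real number $b$. We set
\[
\zeta=e^{-b},\qquad\eta=e^{-b^3}.
\]
The hidden state is a pair of words $X_n=(U_n,V_n)$. We call $V_n$ the
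\emph{label} and $U_n$ the \emph{register}. The label $V_0$ has law $R_q(w,\cdot)$.
Given the past, $U_{n+1}$ and $V_{n+1}$ are independent, with laws
\[
U_{n+1}\sim R_\zeta(V_n,\cdot),\qquad V_{n+1}\sim R_q(V_n,\cdot).
\]
For $n\geq1$, the observation $Y_n$ is drawn from $R_\eta(U_n,\cdot)$. Thus the
label is a slowly varying word, which is copied into a reliable register and read
one step later by a still more reliable sensor. By convention,
$Y_0=V_{-1}=w$. The $d$ coordinates are independent hidden Markov models with
$\kappa^2$ states. Their transition and observation probabilities are positive and do not depend on $d$.
The exact filter $\pi_n$ is the law of $X_n$ given $Y_1,\ldots,Y_n$.

\medskip\textit{Particle filter.}
We use the standard bootstrap filter with $N$ particles. Let $\nu_0$ be a law on
$\cA^d$, and let $a_0^1,\ldots,a_0^N$ be independent with law $\nu_0$. For
$n\geq1$, we perform the following operations.
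\begin{itemize}
\item \emph{Mutation.} For each $j$, we draw independently
$u_n^j\sim R_\zeta(a_{n-1}^j,\cdot)$ and $v_n^j\sim R_q(a_{n-1}^j,\cdot)$.
\item \emph{Weighting.} The weights $W_n^j$ are proportional to
$R_\eta(u_n^j,Y_n)$ and sum to $1$. We set
\[
\pi_n^N=\sum_jW_n^j\,\delta_{(u_n^j,v_n^j)},\qquad
\nu_n=\sum_jW_n^j\,\delta_{v_n^j}.
\]
\item \emph{Resampling.} We draw independent indices $\iota_n(1),\ldots,\iota_n(N)$
according to the weights, and we set $a_n^j=v_n^{\iota_n(j)}$.
\end{itemize}
Only the labels are kept after resampling, because the transition does not depend on the
register. The filter is \emph{correctly initialized} if $\nu_0=R_q(w,\cdot)$. We denote by
$\cG_n$ the $\sigma$-field generated by all the variables with time index at most $n$.

\medskip\textit{Errors.}
Let $\pi_{n,i}$ and $\pi^N_{n,i}$ be the marginals on the $i$th coordinate. We define
\[
\Glob(n)=\sup_{|f|\leq1}E\big|\pi_n^N(f)-\pi_n(f)\big|,\qquad
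\Loc(n)=\frac1d\sum_{i=1}^dE\big\|\pi_{n,i}^N-\pi_{n,i}\big\|_{\mathrm{TV}},
\]
the total variation distance being normalized to lie in $[0,1]$.
We have $\Loc(n)\leq\kappa^2\Glob(n)$. Accuracy will be proved for the global error
and failure for the local one.

\section{Main results}\label{main}

We set
\[
h(t)=t\ln\frac{\kappa-1}{q}+(1-t)\ln\frac1{1-q},\qquad
I(t\,|\,p)=t\ln\frac tp+(1-t)\ln\frac{1-t}{1-p}.
\]
The function $h$ is affine and increasing, and
$R_q(x,y)=\exp(-d\,h(|x-y|/d))$. The number $H=h(q)<\ln\kappa$ is the entropy rate
of one letter of the label. With $\inf\varnothing=+\infty$, we define
\begin{gather*}
\psi(\alpha)=\inf\big\{\,2I(t\,|\,q):t\in[q,1],\ 2h(t)\geq\alpha\,\big\},\\
\alpha_0=2H,\qquad\alpha_\infty=\sup\{\alpha:\psi(\alpha)\leq\ln\kappa\}.
\end{gather*}
The function $\psi$ vanishes up to $\alpha_0$, it is continuous and increasing on
$[\alpha_0,2h(1)]$, and it is infinite beyond $2h(1)$. We shall check in
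Lemma~\ref{gap} that
\[
\alpha_\infty\geq\ln\kappa+H>\alpha_0.
\]
Thus $\psi(\alpha)<\ln\kappa$ for $\alpha<\alpha_\infty$, and
$\psi(\alpha)>\ln\kappa$ for $\alpha>\alpha_\infty$.

In the next two theorems, we fix $\alpha,\tau,\varepsilon>0$. The assertions hold
for every fixed $b\geq b_0$, in the limit
\[
d\to+\infty,\qquad\frac{\ln N}d\to\alpha.
\]
The constants $b_0$ and $n_0$ depend only on $\kappa,q,\alpha,\tau,\varepsilon$.

\begin{theorem}\label{th1}
Suppose that the filter is correctly initialized.
\begin{itemize}
\item[(i)] If $\alpha>\alpha_\infty$, then $\sup_{n\geq1}\Glob(n)\to0$.
\item[(ii)] If $\alpha<\alpha_\infty$ and $\tau<\psi(\alpha)$, then
$\sup_{1\leq n\leq e^{\tau d}}\Glob(n)\to0$.
\item[(iii)] If $\alpha<\alpha_\infty$ and $\tau>\psi(\alpha)$, then
\[
\liminf_{d\to\infty}\ \inf_{n\geq e^{\tau d}}\Loc(n)\geq1-\frac1\kappa-\varepsilon.
\]
\item[(iv)] If $\alpha<\alpha_0$, the inequality in (iii) holds with the infimum
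taken over all $n\geq n_0$.
\end{itemize}
\end{theorem}

The value $1-1/\kappa$ is the error rate of a blind guess of a letter. The second
theorem describes the recovery from a wrong initial condition.

\begin{theorem}\label{th2}
Suppose that $\nu_0$ is a Dirac mass.
\begin{itemize}
\item[(i)] If $\tau<\ln\kappa$, then, whatever the value of $\alpha$,
\[
\liminf_{d\to\infty}\ \inf_{n_0\leq n\leq e^{\tau d}}\Loc(n)\geq1-\frac1\kappa-\varepsilon.
\]
\item[(ii)] If $\tau>\ln\kappa$ and $\alpha>\alpha_\infty$, then
$\sup_{n\geq e^{\tau d}}\Glob(n)\to0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\varepsilon>0$. There exist a hidden Markov model with a finite state space
$\mathsf S$ and positive probabilities, an exponent
$A>\max(1/\varepsilon,\ln|\mathsf S|)$, and constants $c,C>0$ with the following
property. For $d$ independent copies of the model and the correctly initialized
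bootstrap filter, as $d\to\infty$:
\begin{itemize}
\item with $\lceil e^{\varepsilon d}\rceil$ particles, the global error tends to
$0$ uniformly over $n\leq e^{cd}$;
\item with $\lceil e^{Ad}\rceil$ particles, the local error is at least
$1-\varepsilon$ for all $n\geq e^{Cd}$.
\end{itemize}
\end{corollary}

Let us compare these statements with the earlier bounds. The mean relative entropy between
the filter and the predictor is at most the entropy of $Y_n$ given $Y_{n-1}$, which is
at most $(H+o(1))d$ as $b\to\infty$. The one-step criterion therefore asks for an
exponent of at most about $H$. On the other side, the constant in the classical uniform bound
(\cite[Theorem~7.4.4]{DM}, as recalled in \cite{KLSV}) contains the ratio of the
extreme likelihoods, so that it requires an exponent at least of order $b^3$. The critical
value $\alpha_\infty$ does not depend on $b$.

The optimal proposal is no remedy in general. Take $(Y_{n-1},U_n,V_n)$ as the
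hidden state, with its first component observed. The fully adapted filter of this
model weights its particles by $R_\eta(u,Y_n)$ and moves $(u,v)$ with the prior
kernel. It generates exactly the particle system studied here.

Our thresholds are computed for one explicit family, and they are exact in the
limit $b\to\infty$. We do not treat the case $\alpha=\alpha_\infty$, and a formula
for an arbitrary model remains to be found.

\section{Selection}\label{selection}

\textit{Asymptotic regime.}
The auxiliary constants $\gamma,\delta,t,T$ used below are chosen first, then $b$,
then $d$. A statement holds \emph{asymptotically} if it holds for $b$ large enough
and then $d$ large enough, uniformly in the time $n$ and in $\nu_0$. We set
\[
\theta=b^{-1/2},\qquad k=\lceil d/b^2\rceil,\qquad
\omega=e^{-d\sqrt b/2},\qquad K=\frac{\kappa-1}q.
\]
Asymptotically $k\leq\theta d$, and $\omega$ is smaller than $e^{-Ld}$ for any given $L$.
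For $r\geq q$, the quantity $R_r(x,y)$ decreases with $|x-y|$, and it
changes by a factor at most $K$ when one letter of $x$ or $y$ is changed.

\subsection{Regular steps}

We define
\[
D_n=\min_j|a_n^j-V_n|,\qquad S_n=\min_j|u_n^j-Y_n|,\qquad
\cE_n=\big\{j:|u_n^j-Y_n|\leq S_n+k\big\}.
\]
We call $\cE_n$ the \emph{elite}. The weight of a particle outside the elite is at most
$(2\eta)^k$. Let $\cR_n$ be the event that the following three conditions hold:
\begin{itemize}
\item[(R1)] $|Y_n-V_{n-1}|\leq\theta d$;
\item[(R2)] $|u_n^j-a_{n-1}^j|\leq\theta d$ for all $j$;
\item[(R3)] $\iota_n(j)\in\cE_n$ for all $j$.
\end{itemize}

\begin{lemma}\label{reg}
Asymptotically, $P(\cR_{n+1}^c\,|\,\cG_n)\leq\omega$. On $\cR_{n+1}$, we have
\begin{equation}\label{elite}
|S_{n+1}-D_n|\leq2\theta d,\qquad
\forall j\in\cE_{n+1}\quad|a_n^j-V_n|\leq D_n+5\theta d.
\end{equation}
\end{lemma}

\begin{proof}
Since $P(\Bin(d,r)\geq x)\leq2^dr^x$, the three conditions fail with conditional
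probabilities at most
\[
2^d(2\zeta)^{\theta d},\qquad N2^d\zeta^{\theta d},\qquad N^2(2\eta)^k.
\]
We have $\zeta^{\theta d}=e^{-d\sqrt b}$ and $\eta^k\leq e^{-db}$, whence the first
claim. Under (R1) and (R2), the distances $|u_{n+1}^j-Y_{n+1}|$ and $|a_n^j-V_n|$
differ by at most $2\theta d$ for every $j$. This gives \eqref{elite}.
\end{proof}

\subsection{The size of the elite}

The next estimate is the source of neutrality. As long as no particle fits the
observation, the elite is exponentially smaller than the population, with a
bound which does not depend on $\alpha$.

\begin{lemma}\label{few}
Asymptotically, $E\big(|\cE_{n+1}|\,1_{S_{n+1}>k}\,\big|\,\cG_n\big)\leq e^{\theta d}$.
\end{lemma}

\begin{proof}
We condition on $\cG_n$ and $Y_{n+1}$. The variables $s^j=|u_{n+1}^j-Y_{n+1}|$ are then
independent. Let $F_j$ be the distribution function of $s^j$, and let $s>k$. To a
word $u$ at distance $s$ from $Y_{n+1}$, we associate the word $u'$ obtained by
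correcting its first $k+1$ mismatches. We have
\[
R_\zeta(a_n^j,u)\leq\Big(\frac{\kappa-1}\zeta\Big)^{k+1}R_\zeta(a_n^j,u'),
\]
and a given $u'$ comes from at most $\binom d{k+1}(\kappa-1)^{k+1}$ words. Therefore
\[
P(s^j=s)\leq B\,F_j(s-k-1),\qquad
B=\binom d{k+1}\Big(\frac{\kappa^2}\zeta\Big)^{k+1}.
\]
If $j\in\cE_{n+1}$ and $s^j=s$, then $s^i>s-k-1$ for all $i\neq j$. The expectation
is thus at most
\[
B\sum_{s=k+1}^d\ \sum_jF_j(s-k-1)\prod_{i\neq j}\big(1-F_i(s-k-1)\big).
\]
The inner sum is the probability that exactly one of the $s^j$ is at most $s-k-1$.
So the total is at most $dB$. Finally $\limsup_d d^{-1}\ln B=O(1/b)$, which is
smaller than $\theta$ for large $b$.
\end{proof}

\section{The locked phase}\label{locked}

Let $\delta>0$. For $n\geq0$, we set
\[
r_n=R_q(Y_n,Y_{n+1}),\qquad
\Lambda_n=\big\{\,N\,\nu_n(Y_{n+1})\,r_{n+1}\geq e^{\delta d}\,\big\}.
\]
The event $\Lambda_n$ belongs to $\cG_{n+2}$. It ensures that the next generation
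contains many particles which match the next two observations. We say then
that the filter is locked.

\subsection{Accuracy}

\begin{proposition}\label{acc}
There exists $\mu>0$, independent of $d$, such that asymptotically, for $n>d$,
\[
\Glob(n)\leq2d(1-\mu)^d+2\sum_{m=\max(1,n-d)}^n\big(e^{-\delta d/4}+P(\Lambda_{m-1}^c)\big).
\]
If the filter is correctly initialized, this holds for all $n\geq1$.
\end{proposition}

\begin{proof}
We condition on all the observations. Let $\chi_m$ be the unweighted empirical measure
of the particles $(u_m^j,v_m^j)$. Given $\nu_{m-1}$, they are independent with law
\[
\Phi_m(u,v)=\sum_a\nu_{m-1}(a)R_\zeta(a,u)R_q(a,v).
\]
For a law $\lambda$ and $m\leq n$, let $\mathsf F_m\lambda$ be the law of $X_n$ given
$Y_m,\ldots,Y_n$ when the prior law of $X_m$ is $\lambda$. We have
$\mathsf F_n\chi_n=\pi_n^N$ and $\mathsf F_m\Phi_m=\mathsf F_{m-1}\chi_{m-1}$. With
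$s=\max(1,n-d)$, it follows that
\begin{equation}\label{tele}
\pi_n^N-\pi_n=(\mathsf F_s\Phi_s-\pi_n)+\sum_{m=s}^n(\mathsf F_m\chi_m-\mathsf F_m\Phi_m).
\end{equation}

We start with the first term. It vanishes if $s=1$ and the initialization is
correct. In general, given $X_s$ and the observations, the coordinates are
independent Markov chains. Their transitions have the form
$M(x,x')\beta(x')/M\beta(x)$, where $M$ is the transition matrix of one coordinate
and $\beta$ is a positive function. This ratio is at least
$\mu\beta(x')/\sum_y\beta(y)$, where $\mu$ is the smallest entry of $M$. Coupling each coordinate,
we get
\begin{equation}\label{forget}
\|\mathsf F_s\lambda-\mathsf F_s\lambda'\|_{\mathrm{TV}}\leq d(1-\mu)^{n-s}
\end{equation}
for Dirac masses $\lambda,\lambda'$, and then for all laws, since
$\mathsf F_s\lambda$ is a mixture of the laws $\mathsf F_s\delta_x$. As $\pi_n$ is of the form
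$\mathsf F_s\lambda'$, this controls the first term.

We turn to the sum. Let $\beta_m(x)$ be the likelihood of $Y_m,\ldots,Y_n$ given
$X_m=x$, and let $g=\beta_m/\Phi_m(\beta_m)$. For $|f|\leq1$, we have
$\mathsf F_m\lambda(f)=\lambda(g\tilde f)/\lambda(g)$, where $|\tilde f|\leq1$ does not
depend on $\lambda$. Hence
\[
\big|\mathsf F_m\chi_m(f)-\mathsf F_m\Phi_m(f)\big|\leq
\big|\chi_m(g\tilde f)-\Phi_m(g\tilde f)\big|+\big|\chi_m(g)-1\big|.
\]
Since $\Phi_m(g^2)\leq\max g$, the expectation of the right-hand side given
$\nu_{m-1}$ is at most $2(\max g/N)^{1/2}$.

We claim that $\beta_m$ attains its maximum at $(Y_m,Y_{m+1})$. This is clear for $m=n$,
because $\beta_n(u,v)=R_\eta(u,Y_n)$. For $m<n$, there is a positive function
$\tilde\beta$ such that
\[
\beta_m(u,v)=R_\eta(u,Y_m)\,R_{\zeta*\eta}(v,Y_{m+1})\,(R_q\tilde\beta)(v).
\]
Correcting a mismatch between $v$ and $Y_{m+1}$ multiplies the second factor by at
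least $1/(4\zeta)$, and it divides the third by at most $K$. The claim follows as soon as
$4\zeta K\leq1$. Consequently, on $\Lambda_{m-1}$,
\[
\frac N{\max g}\geq N\Phi_m(Y_m,Y_{m+1})\geq N\nu_{m-1}(Y_m)(1-\zeta)^dr_m\geq e^{\delta d/2}.
\]
Outside $\Lambda_{m-1}$, we bound the corresponding term of \eqref{tele} by $2$.
\end{proof}

\subsection{Persistence time}

We show that a locked filter remains locked unless two consecutive moves of the
signal are, together, less likely than about $1/N$.

\begin{proposition}\label{pers}
Let $0<\tau<\psi(\alpha)$. For $\delta$ small enough, asymptotically,
\[
\forall n\geq0\qquad P(\Lambda_n\setminus\Lambda_{n+1})\leq e^{-\tau d}.
\]
If the filter is correctly initialized, then also $P(\Lambda_0^c)\leq e^{-\tau d}$.
\end{proposition}

\begin{proof}
We use twice Chernoff's bound: a sum of independent variables with values in
$[0,1]$ and total mean $m$ is smaller than $m/2$ with probability at most
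$e^{-m/8}$.

We condition on the signal, the observations and $\nu_n$, and we suppose that
$\Lambda_n$ occurs. We write $r=r_{n+1}$. Let $Z$ be the number of indices $j$ such that
$u_{n+1}^j=Y_{n+1}$. It is binomial, with mean at least
\[
N\nu_n(Y_{n+1})(1-\zeta)^d\geq2e^{\delta d/2}/r.
\]
Except with probability $\omega+\exp(-e^{\delta d/2}/4)$, we have
$Z\geq e^{\delta d/2}/r$ and (R2) holds at time $n+1$. Suppose that this is the case. Then
$S_{n+1}=0$, all the weights are at most $1/Z$, and the elite has total weight at
least $1-N(2\eta)^k\geq1/2$. For $j$ in the elite, we have
$|a_n^j-Y_{n+1}|\leq2\theta d$, so that
\[
R_q(a_n^j,Y_{n+2})\geq K^{-2\theta d}\,r.
\]
We condition further on the variables $a_n^j,u_{n+1}^j$. The quantity
\[
Z\,\nu_{n+1}(Y_{n+2})=\sum_jZ\,W_{n+1}^j\,1_{v_{n+1}^j=Y_{n+2}}
\]
is a sum of independent variables with values in $[0,1]$. Its mean is at least
\[
\tfrac12ZrK^{-2\theta d}\geq2Zre^{-\delta d/4}\geq2e^{\delta d/4}.
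\]
Thus $\nu_{n+1}(Y_{n+2})\geq re^{-\delta d/4}$, except with probability
$\exp(-e^{\delta d/4}/4)$. We conclude that
\begin{equation}\label{step}
P(\Lambda_n\setminus\Lambda_{n+1})\leq\omega+2\exp(-e^{\delta d/4}/4)
+P\big(Nr_{n+1}r_{n+2}<e^{2\delta d}\big).
\end{equation}
For the correct initialization, $\nu_0(Y_1)=r_0$, so that
$\Lambda_0^c\subset\{Nr_0r_1<e^{2\delta d}\}$.

It remains to bound $P(Nr_nr_{n+1}<e^{2\delta d})$ for $n\geq0$. Let
\[
\bar t=\frac{|V_n-V_{n-1}|+|V_{n+1}-V_n|}{2d}.
\]
The variable $2d\bar t$ has law $\Bin(2d,q)$. By (R1), outside an event of
probability $3\omega$,
\[
r_nr_{n+1}\geq\exp\big(-2d\,h(\bar t+2\theta)\big).
\]
There exist $t\in[q,1]$ and $\tau'>\tau$ such that
\[
2h(t)<\alpha,\qquad P(\bar t>t)\leq e^{-\tau'd}.
\]
Indeed, if $\alpha>2h(1)$ we take $t=1$. Otherwise we take $t$ slightly below the
solution of $2h(t)=\alpha$, and $\tau'=2I(t\,|\,q)$. If $\delta$ and $\theta$ are so small
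that $2h(t+2\theta)+3\delta<\alpha$, the probability in question is at most
$e^{-\tau'd}+3\omega$. Together with \eqref{step}, this proves the proposition.
\end{proof}

\section{The neutral phase}\label{neutral}

Let $\gamma>0$ be small. The neutral phase is the set of states where $D_n\geq\gamma d$.
We shall use repeatedly the following fact. The weights at time $n+1$ involve only
the registers and $Y_{n+1}$. Hence, given $\cG_n$, the family of new labels
$V_{n+1},v_{n+1}^1,\ldots,v_{n+1}^N$ is independent of the registers, of $Y_{n+1}$ and of the indices
$\iota_{n+1}(j)$.

\subsection{Entrance}

\begin{lemma}\label{enter}
Let $t\in\,]0,1[$ satisfy $2h(t)>\alpha$. For $\gamma$ small enough, there exists
$c>0$ such that, asymptotically,
\[
P\big(\max(D_n,D_{n+1},D_{n+2})\geq\gamma d\,\big|\,\cG_n\big)\geq
(1-e^{-cd})\,P\big(\Bin(d,q)\geq td\big)^2-2\omega.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the event that $|V_{n+1}-V_n|\geq td$ and
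$|V_{n+2}-V_{n+1}|\geq td$. Its probability given $\cG_n$ is the square in the
statement. We condition on $\cG_n$, the signal and the observations, and we suppose that
$\mathcal B$ occurs. The ancestral line of the particle $j$ of time $n+2$ is
\[
(x_0,x_1,x_2)=\big(a_n^{\iota_{n+1}(j)},\,a_{n+1}^j,\,v_{n+2}^j\big).
\]
Given $x_0$, the pair $(x_1,x_2)$ has law $R_q(x_0,x_1)R_q(x_1,x_2)$. We call the
line \emph{close} if $|x_i-V_{n+i}|\leq2\gamma d$ for $i=0,1,2$. Both steps of a close line
have length at least $(t-4\gamma)d$. A Hamming ball of radius $2\gamma d$ contains at
most $e^{d\phi(\gamma)}$ words, where $\phi(\gamma)\to0$ as $\gamma\to0$. The probability that some line
is close is therefore at most
\[
N\exp\big(2d\phi(\gamma)-2d\,h(t-4\gamma)\big)\leq e^{-cd}
\]
for $\gamma$ small enough.

Suppose now that $\cR_{n+1}$ and $\cR_{n+2}$ occur and that $D_n,D_{n+1},D_{n+2}$ are
smaller than $\gamma d$. By (R3), some $j\in\cE_{n+2}$ satisfies
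$|v_{n+2}^j-V_{n+2}|<\gamma d$, and $\iota_{n+1}(j)\in\cE_{n+1}$. Applying \eqref{elite} twice,
with $5\theta\leq\gamma$, we see that the line of $j$ is close. The lemma follows.
\end{proof}

\subsection{Lower bound on the discovery time}

Let $\mathsf C=R_q\otimes R_q$ be the transition kernel of two independent label
chains. For $m\geq1$, we define $q_m$ by $R_q^{2m}=R_{q_m}$. Then $q_m\geq q$ and
$q_m\to1-1/\kappa$. Whatever their starting points, two independent chains agree
at time $m$ on a given letter with probability at most $1-q_m$, and the letters are
independent. Their distance thus dominates $\Bin(d,q_m)$. The next lemma shows that the
particles do hardly better.

\begin{lemma}\label{drift}
Let $\gamma>0$, $T\geq1$ and $0\leq s\leq q_T$. Asymptotically,
\[
P\big(D_n,\ldots,D_{n+T-1}\geq\gamma d,\ D_{n+T}\leq sd\,\big|\,\cG_n\big)\leq
e^{T\theta d}\,e^{-dI(s\,|\,q_T)}+T\omega.
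\]
\end{lemma}

\begin{proof}
For a nonnegative function $g$ of two words, we set $M_m(g)=\max_jg(a_m^j,V_m)$.
Let $\mathcal N_m=\{D_m\geq\gamma d\}\cap\cR_{m+1}$. On this event, \eqref{elite} gives
$S_{m+1}\geq(\gamma-2\theta)d>k$. Using (R3), we obtain
\[
1_{\mathcal N_m}M_{m+1}(g)\leq1_{S_{m+1}>k}\sum_{j\in\cE_{m+1}}g(v_{m+1}^j,V_{m+1}).
\]
We integrate first over the new labels, which are independent of $S_{m+1}$ and
$\cE_{m+1}$ given $\cG_m$. Each term of the sum becomes
$\mathsf Cg(a_m^j,V_m)\leq M_m(\mathsf Cg)$. By Lemma~\ref{few},
\[
E\big(1_{\mathcal N_m}M_{m+1}(g)\,\big|\,\cG_m\big)\leq e^{\theta d}M_m(\mathsf Cg).
\]
We take $g(x,y)=1_{|x-y|\leq sd}$ and we iterate. This yields
\[
P\big(\mathcal N_n,\ldots,\mathcal N_{n+T-1},\ D_{n+T}\leq sd\,\big|\,\cG_n\big)\leq
e^{T\theta d}\,P\big(\Bin(d,q_T)\leq sd\big).
\]
We conclude with Chernoff's bound and Lemma~\ref{reg}.
\end{proof}

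\begin{proposition}\label{stay}
Let $0<\tau<\ln\kappa$ and $0<\varepsilon<1-1/\kappa$. For $\gamma$ small enough, there exist
$T\geq1$ and $c>0$ such that, asymptotically, on the event $\{D_n\geq\gamma d\}$,
\[
\forall m\in[T,e^{\tau d}]\qquad
P\big(D_{n+m}\leq(1-1/\kappa-\varepsilon)d\,\big|\,\cG_n\big)\leq e^{-cd}.
\]
\end{proposition}

\begin{proof}
We have $I(0\,|\,1-1/\kappa)=\ln\kappa$. For $\gamma\leq q/2$ small enough, we can
therefore choose $T$ such that
\[
I(\gamma\,|\,q_T)>\tau,\qquad q_T>1-1/\kappa-\varepsilon.
\]
Let $\sigma$ be the first $m\geq1$ such that $D_{n+m}<\gamma d$. For $m<T$, we apply
Lemma~\ref{drift} between the times $n$ and $n+m$. Since
$I(\gamma\,|\,q_m)\geq q^2/2$,
\[
P(\sigma=m\,|\,\cG_n)\leq e^{T\theta d}e^{-q^2d/2}+T\omega.
\]
For $m\geq T$, we apply it between the times $n+m-T$ and $n+m$:
\[
P(\sigma=m\,|\,\cG_n)\leq e^{T\theta d}e^{-dI(\gamma\,|\,q_T)}+T\omega.
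\]
Summing, we see that $P(\sigma\leq e^{\tau d}\,|\,\cG_n)$ is exponentially small once $b$ is
large. On the complementary event, the system is in the neutral phase during the $T$ steps which precede
$n+m$. A last application of Lemma~\ref{drift}, with $s=1-1/\kappa-\varepsilon$,
finishes the proof.
\end{proof}

\subsection{Upper bound on the discovery time}

Conversely, selection cannot make the particles much worse than a blind search. This holds from any
state, whether neutral or not.

\begin{proposition}\label{disc}
Let $\alpha>\ln\kappa+H$ and $\tau>\ln\kappa$. There exists $T\geq1$ such that, for
$\delta$ small enough, asymptotically,
\[
P(\Lambda_{n+T}\,|\,\cG_n)\geq e^{-\tau d}.
\]
\end{proposition}

\begin{proof}
Let $\varphi_0(x,y)=1_{x=y}$ and $\varphi_m=\mathsf C^m\varphi_0$. For $m\geq1$, we have
$\varphi_m=R_{q_m}$. Integrating over the new labels, we get, for $m\geq0$,
\[
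E\big(\varphi_m(a_{n+1}^1,V_{n+1})\,\big|\,\cG_n\big)=
E\big(\varphi_{m+1}(a_n^{\iota_{n+1}(1)},V_n)\,\big|\,\cG_n\big).
\]
On $\cR_{n+1}$, which has conditional probability at least $1/2$, (R3) and \eqref{elite} give
\[
|a_n^{\iota_{n+1}(1)}-V_n|\leq|a_n^1-V_n|+5\theta d.
\]
The previous expectation is thus at least
$\frac12K^{-5\theta d}\varphi_{m+1}(a_n^1,V_n)$. By iteration,
\[
E\big(\nu_{n+T}(V_{n+T})\,\big|\,\cG_n\big)=P\big(a_{n+T}^1=V_{n+T}\,\big|\,\cG_n\big)
\geq2^{-T}K^{-5T\theta d}\Big(\frac{q_T}{\kappa-1}\Big)^d.
\]
We fix $\rho>0$ such that
\[
\ln\kappa+\rho<\tau,\qquad\ln\kappa+\rho+h(q+\rho)<\alpha,
\]
and we set $p=e^{-(\ln\kappa+\rho)d}$. For $T$ large enough, the last lower bound
exceeds $2p$ asymptotically. Since $\nu_{n+T}\leq1$, it follows that
\[
P\big(\nu_{n+T}(V_{n+T})\geq p\,\big|\,\cG_n\big)\geq p.
\]
Given $\cG_{n+T}$, the event
\[
Y_{n+T+1}=V_{n+T},\qquad Y_{n+T+2}=V_{n+T+1},\qquad|V_{n+T+1}-V_{n+T}|\leq(q+\rho)d
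\]
has probability at least $\frac12(1-2\zeta)^{2d}$. When both events occur,
\[
N\,\nu_{n+T}(Y_{n+T+1})\,r_{n+T+1}\geq Np\,e^{-dh(q+\rho)}\geq e^{\delta d}
\]
for $\delta$ small enough. Finally $\frac12p(1-2\zeta)^{2d}\geq e^{-\tau d}$
asymptotically.
\end{proof}

\section{Synthesis}\label{synthesis}

We first check that Proposition~\ref{disc} applies whenever $\alpha>\alpha_\infty$.

\begin{lemma}\label{gap}
We have $\alpha_\infty\geq\ln\kappa+H$.
\end{lemma}

\begin{proof}
Since $h(q)<\ln\kappa<h(1)$, there is $s\in\,]q,1[$ with $h(s)=\ln\kappa$. The difference
$h(s)-I(s\,|\,q)$ is the entropy of a probability measure on $\cA$, so
$I(s\,|\,q)\leq\ln\kappa$. Let $t=(q+s)/2$. Then $2h(t)=\ln\kappa+H$ and, by convexity,
$2I(t\,|\,q)\leq I(s\,|\,q)$. Hence $\psi(\ln\kappa+H)\leq\ln\kappa$.
\end{proof}

\textit{Accuracy.}
Let $0<\tau<\tau'<\psi(\alpha)$. For the correct initialization,
Proposition~\ref{pers} yields
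\begin{equation}\label{short}
\forall n\leq e^{\tau d}\qquad P(\Lambda_n^c)\leq(e^{\tau d}+1)\,e^{-\tau'd}.
\end{equation}
This is exponentially small, and Proposition~\ref{acc} gives Theorem~\ref{th1}(ii).

Suppose next that $\alpha>\alpha_\infty$, and choose
\[
\ln\kappa<\tau_1<\tau_2<\tau_3<\psi(\alpha).
\]
Let $m=\lfloor e^{\tau_2d}\rfloor$ and $n\geq m$. If $\Lambda_n$ fails, then either no
event $\Lambda_l$ occurs for $n-m\leq l\leq n$, or the lock is lost during this interval. We cut the
interval into blocks of length $T+2$, and we apply Proposition~\ref{disc} with $\tau_1$ in
each block. We apply Proposition~\ref{pers} with $\tau_3$. For any initialization,
we obtain
\begin{equation}\label{long}
P(\Lambda_n^c)\leq\big(1-e^{-\tau_1d}\big)^{\lfloor m/(T+2)\rfloor}+m\,e^{-\tau_3d}.
\end{equation}
This bound is exponentially small, uniformly in $n\geq m$. Taking $\tau_2<\tau$ and
using Proposition~\ref{acc}, we get Theorem~\ref{th2}(ii). For the correct
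initialization, \eqref{short} covers the times $n\leq m$, and Theorem~\ref{th1}(i) follows.

\medskip\textit{Failure.}
We may assume that $\varepsilon<1-1/\kappa$. We test the marginals on the event that the
$i$th letter of the register differs from the $i$th letter of $Y_n$. Its probability
under $\pi_n$ has expectation $\eta$. Its probability under $\pi_n^N$, averaged over
$i$, is at least $S_n/d$. By Lemma~\ref{reg},
\begin{equation}\label{loc}
\Loc(n)\geq\frac{E(D_{n-1})}d-2\theta-\omega-\eta.
\end{equation}
It is therefore enough to show that $D_{n-1}>(1-1/\kappa-\varepsilon/2)d$ with
probability tending to $1$, uniformly over the times considered. We use
Proposition~\ref{stay} with $\varepsilon/2$, and we denote by $T$ the integer that it provides.

If $\nu_0$ is a Dirac mass, then $D_0$ dominates $\Bin(d,q)$. Thus $D_0\geq\gamma d$ with
probability tending to $1$, and Theorem~\ref{th2}(i) holds with $n_0=T+1$.

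Suppose that $\alpha<\alpha_\infty$ and $\tau>\psi(\alpha)$. Since $\psi(\alpha)<\ln\kappa$,
we can decrease $\tau$ and assume that $\tau<\ln\kappa$. Since $\alpha<2h(1)$, we can choose
$t\in\,]q,1[$ and $\tau'$ such that
\[
2h(t)>\alpha,\qquad2I(t\,|\,q)<\tau'<\tau.
\]
By Cram\'er's theorem, the lower bound in Lemma~\ref{enter} exceeds $e^{-\tau'd}$
asymptotically. Let $m=\lfloor e^{\tau d}\rfloor$ and $n\geq m$, and let $\sigma$ be the first
time $l\geq n-m$ such that $D_l\geq\gamma d$. Using blocks of length $3$, we have
\[
P(\sigma>n-1-T)\leq\big(1-e^{-\tau'd}\big)^{\lfloor(m-T)/3\rfloor}\longrightarrow0.
\]
On the complementary event, $T\leq n-1-\sigma\leq e^{\tau d}$. We apply
Proposition~\ref{stay} at the stopping time $\sigma$, and we obtain Theorem~\ref{th1}(iii).

If $\alpha<\alpha_0$, we can take $t<q$ in Lemma~\ref{enter}. The neutral phase is then
reached by time $2$ with probability tending to $1$. Proposition~\ref{stay}
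covers the times $T+3\leq n\leq\kappa^{d/2}$, and the later times are covered by (iii), because
$\psi(\alpha)=0$. This proves Theorem~\ref{th1}(iv).

\medskip\textit{Separation of the thresholds.}
We take $q=\kappa^{-1/3}$ with $\kappa$ large. Then $\alpha_0=2H\to0$ as
$\kappa\to\infty$. Moreover $2I(1\,|\,q)=\frac23\ln\kappa<\ln\kappa$, so that
\[
\alpha_\infty=2h(1)=2\ln\big((\kappa-1)\kappa^{1/3}\big)>2\ln\kappa=\ln|\mathsf S|,
\qquad\mathsf S=\cA^2.
\]
We choose $\kappa$ such that $\alpha_0<\varepsilon<\alpha_\infty$, $1/\kappa<\varepsilon/2$ and
$2\ln\kappa>1/\varepsilon$, and we pick $A\in\,]2\ln\kappa,\alpha_\infty[$. We apply
Theorem~\ref{th1}(ii) with $\alpha=\varepsilon$ and $\tau=c<\psi(\varepsilon)$, and
Theorem~\ref{th1}(iii) with $\alpha=A$, $\tau=C=\ln\kappa$ and $\varepsilon/2$ in place of
$\varepsilon$. Any $b$ which is large enough for these two statements gives the model of
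Corollary~\ref{cor}. \qed

\end{document}
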